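\documentclass{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Bt}{\widetilde{\mathbf{B}}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\Dt}{\widetilde{\mathbf{D}}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbX}{\mathbb{X}}
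\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Kc}{{K_{p^\infty}}}
\newcommand{\Kk}{{K_\infty}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{Cohomology of $(\varphi,\tau)$-modules by integration in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gao and Zhao comparing the cohomology of $(\varphi,\tau)$-modules over the Robba ring with Galois cohomology, in their original generality. The Lie algebra comparison is induced by an explicit map: termwise integration of a power series in one variable. The main input is classical Tate--Sen theory, and no locally analytic cohomology is needed.
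\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a prime $p$ and a complete discretely valued extension $K$ of $\Qp$ with perfect residue field $k$. Herr \cite{Her98} showed that the cohomology of a $p$-adic representation of $G_K$ can be read off from its $(\varphi,\Gamma)$-module, and Liu \cite{Liu08} extended this to the Robba ring when $[K:\Qp]<\infty$. Replacing the cyclotomic tower by a Kummer tower leads to Caruso's $(\varphi,\tau)$-modules \cite{Car13}. In the \'etale case, complexes adapted to this tower were found by Tavares Ribeiro \cite{TR11} and Zhao \cite{Zha22}.

The theory over the Robba ring is due to Gao and Zhao \cite{GZ}. Its deepest statement identifies the cohomology of $\varphi$ and a differential operator $N_\nabla$ with the colimit of Galois cohomology along the Kummer tower. Their proof passes through the locally analytic cohomology of a two-dimensional $p$-adic Lie group. We reprove this statement, and the comparisons that accompany it, with power series in one variable.

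\subsection{Modules, complexes and the main theorem}

\begin{notation}[Fields and groups]
Put $K_0=W(k)[1/p]$ and let $C$ be the completion of $\overline K$. Choose a uniformizer $\pi$, with minimal polynomial $E(u)$ over $K_0$. Choose compatible $p^n$-th roots $\pi_n$ of $\pi$ and compatible primitive $p^n$-th roots of unity $\mu_n$. Set
\[ \Kk=\bigcup_nK(\pi_n),\quad \Kc=\bigcup_nK(\mu_n),\quad L=\Kk\Kc,\quad \Gamma_K=\Gal(\Kc/K),\quad \hat G=\Gal(L/K).\]
Define functions $\chi,\kappa,\ell$ on $G_K$ by
\[ g(\mu_n)=\mu_n^{\chi(g)},\qquad g(\pi_n)=\mu_n^{\kappa(g)}\pi_n,\qquad \ell=\log\chi .\]
Let $\tau$ be the topological generator of $\Gal(L/\Kc)$ with $\kappa(\tau)=1$. There is one \emph{exceptional case}, where $p=2$ and $\Kk\cap\Kc=K(\pi_1)$; there we take $\kappa(\tau)=2$.
\end{notation}

\begin{notation}[Modules]\label{not:modules}
Let $\bbD$ be a $(\varphi,\Gamma_K)$-module over the Robba ring, with arbitrary slopes. Let $W$ be its $B$-pair \cite{Ber08} and $\bfD$ its $(\varphi,\tau)$-module (\cite{GP21}, \cite[\S4]{GZ}). The modules $\bbD$ and $\bfD$ have a common base change $\Dt$ to $\Bt^\dagger_{\mathrm{rig}}$, and we put $\Dt_Y=\Dt^{G_Y}$. As usual,
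\[ u=[(\pi_n)_n],\quad [\varepsilon]=[(\mu_n)_n],\quad t=\log[\varepsilon],\quad \lambda=\prod_{n\ge0}\varphi^n\Big(\frac{E(u)}{E(0)}\Big),\quad \ft=\frac{t}{p\lambda}.\]
The operator $\nabla_\gamma=\log(\sigma)/\ell(\sigma)$, for $\sigma\in\Gamma_K$ near $1$, acts on $\bbD$. With $\nabla_\tau=p^{-n}\log(\tau^{p^n})$ for $n\gg0$, the operator $N_\nabla=\nabla_\tau/(p\ft\kappa(\tau))$ acts on $\bfD$ \cite[\S4]{Gao23}.
\end{notation}

\begin{construction}[Complexes]
Write $(-)^{\varphi=1}$ for the homotopy fiber of $\varphi-1$ on a complex. Put
\begin{gather*}
C_\varphi(M)=[M\xrightarrow{\varphi-1}M],\qquad C_{\varphi,G}(M)=\RG(G,M)^{\varphi=1},\qquad C_{\varphi,\nabla_\gamma}(\bbD)=[\bbD\xrightarrow{\nabla_\gamma}\bbD]^{\varphi=1},\\
C_{\varphi,N_\nabla}(\bfD)=[\bfD\xrightarrow{\varphi-1,\ N_\nabla}\bfD\oplus\bfD\xrightarrow{-N_\nabla,\ \frac{pE(u)}{E(0)}\varphi-1}\bfD].
\end{gather*}
For $p>2$, let $\gamma$ be a topological generator of $\Gal(L/\Kk)$, and put
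\[ \delta=\frac{\tau^{\chi(\gamma)}-1}{\tau-1},\qquad C_{\varphi,\tau}(M,M_L)=[M\xrightarrow{\tau-1}M_L^{\delta=\gamma}]^{\varphi=1}.\]
For $G\subset G_K$ open, put $\RG(G,W)=\RG(G,[W_e\to W_\dR/W_\dR^+])$. If $W$ comes from a representation $V$, this is $\RG(G,V)$ by the fundamental exact sequence.
\end{construction}

The following statement collects Theorems 1.6, 1.9 and 1.12 of \cite{GZ}.

\begin{theorem}[Gao--Zhao]\label{thm:main}
There are natural quasi-isomorphisms as follows.
\begin{enumerate}
\item \emph{($\varphi+$group.)} $C_{\varphi,\Gamma_K}(\bbD)\simeq C_{\varphi,\Gamma_K}(\Dt_\Kc)\simeq C_{\varphi,\hat G}(\Dt_L)\simeq\RG(G_K,W)$.
\item \emph{($\varphi+\tau$.)} If $p>2$, then $C_{\varphi,\tau}(\Dt_\Kk,\Dt_L)\simeq\RG(G_K,W)$.
\item \emph{($\varphi+$Lie algebra.)}
\[ C_{\varphi,N_\nabla}(\bfD)\simeq\varinjlim_n\RG(G_{K(\pi_n)},W),\qquad C_{\varphi,\nabla_\gamma}(\bbD)\simeq\varinjlim_n\RG(G_{K(\mu_n)},W).\]
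On cohomology both colimits are increasing unions, and
\[ H^i_{\varphi,N_\nabla}(\bfD)^{\hat G}\simeq H^i_{\varphi,\nabla_\gamma}(\bbD)^{\Gamma_K}\simeq H^i(G_K,W).\]
\end{enumerate}
\end{theorem}

The $\hat G$-invariants are taken inside $\bigcup_nH^i(G_{K(\pi_n,\mu_n)},W)$. They are the ``$\tau=1$ invariants'' of \cite{GZ}; see Remark \ref{rem:tau}. The \'etale and overconvergent comparisons are recovered in Corollary \ref{cor:etale}.

\subsection{The method and earlier work}
The obstacle to an elementary proof of (3) is degree $2$. Degrees $0$ and $1$ describe fixed vectors and extensions, and for Galois representations they already appear in Zhao's thesis \cite[Prop.~5.3.17]{Zha22}. We remove the obstacle by \emph{taking $\varphi$ last}. On a compact interval $I$, the Galois cohomology of the Banach module $\Dt^I$ lives in degrees $0$ and $1$. The formula
\[ y\longmapsto\Big(g\mapsto\sum_{j\ge1}\frac{\kappa(g)^j}{j!}\nabla^{j-1}y\Big),\qquad \nabla=\nabla_\tau/\kappa(\tau),\]
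turns Lie algebra cocycles into Galois cocycles. The main point is then to show that every Galois class is represented by a power series in $\kappa$. Tate--Sen theory represents it by a power series in $\ell$. A single substitution, supplied by Hensel's lemma, changes $\ell$ into $\kappa$ (Lemma \ref{lem:key} and Proposition \ref{prop:lift}).

\begin{remark} We compare with \cite{GZ} and record what is borrowed.
\begin{enumerate}
\item For (3), Gao and Zhao use the vanishing of higher locally analytic vectors \cite{Por24}, the solid comparison theorem of \cite{RJRC22}, and the Lazard--Tamme theorem \cite{Tam15}. They also use the structure of the $\hat G$-locally analytic vectors of $\Bt_L^I$, to show that $\nabla_\gamma$ and $\nabla_\tau$ are surjective on them. For (1) and (2) they further use a Fr\'echet form of the first Tate--Sen axiom and a Lazard--Serre resolution. None of these is needed here.
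\item The correspondences in Notation \ref{not:modules} are part of the statement, and we take them as given. Beyond them we use the three classical facts of \S\ref{subsec:facts}, and one surjectivity statement for $\varphi-1$ to pass to $B$-pairs. The analytic vectors that we need were determined by Berger \cite[Thm.~4.4]{Ber16} and Gao--Poyeton \cite[Thm.~3.4.4]{GP21}. These results are quoted in \cite{GZ}; we include short proofs.
\item Evaluating an orbit series at a small period is a device of Berger and Colmez \cite{BC16,Ber16}. It underlies the monodromy descent of \cite{GP21}, where $\ft$ is also approximated by algebraic elements. A period of $\log\chi$ plays a related role in \cite[\S2]{GPP}.
\item The passage to compact intervals comes from Kedlaya--Liu \cite{KL15}. Its use for this problem, with $\ft\bfD$ regarded as a $\varphi$-module, follows \cite{GZ}. The equation $\delta=\gamma$ is read as a cocycle condition by Du and Zhao \cite{DZ}, in a prismatic setting.
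\end{enumerate}
\end{remark}

\subsection{Structure of the paper}
In \S\ref{sec:not} we fix notation and state the inputs. In \S\ref{sec:axiom} we give conditions under which a two-term complex computes Galois cohomology. The condition for integration is verified for the two towers in \S\ref{sec:cyc} and \S\ref{sec:kum}. Frobenius enters in \S\ref{sec:phi}, and \S\ref{sec:final} assembles the proof.

\section{Notations: rings, modules and classical facts}\label{sec:not}

\subsection{Rings and modules}

\begin{notation}\label{not:rings}
Intervals are indexed as in \cite{Ber02}. For $K\subset Y\subset\overline K$ with $\widehat Y$ perfectoid, let $\Bt_Y^I$ be the perfect period ring built from $\widehat Y^\flat$. We omit $Y$ when $Y=\overline K$. For compact $I$, the ring $\Bt^I$ is a $\Qp$-Banach algebra with a submultiplicative $G_K$-invariant norm, normalized by $\|p\|=p^{-1}$. Frobenius is an isomorphism $\Bt^I\to\Bt^{pI}$.

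Let $\bbB_F^I$ be the imperfect cyclotomic ring of a finite extension $F/K$, and let $\bfB^I$ be the closure of $K_0[u^{\pm1}]$ in $\Bt^I$. For $\min I$ large, both are rings of functions on annuli. For any of our families $M=(M^I)_I$ of rings or modules, put
\[ M_m^I=\varphi^{-m}(M^{p^mI}),\qquad M_\infty^I=\bigcup_mM_m^I .\]
The tilt of $\widehat K_\infty$ is the completed perfection of $k(\!(u)\!)$. So for compact $I$, the monomials $u^a$ with $a\in\mathbb Z[1/p]$ form an orthogonal basis of $\Bt^I_\Kk$ over $K_0$, and those with $a\in p^{-m}\mathbb Z$ form one of $\bfB^I_m$. In particular, $\bfB_\infty^I$ is dense in $\Bt^I_\Kk$.
\end{notation}

\begin{notation}\label{not:models}
Fix $r=(p-1)p^{\nu-2}$ with $\nu$ large, and put $I_0=[r,pr]$ and $I_1=[pr,pr]$. For $I\subset[r,\infty)$, the element $\ft$ is a unit of $\Bt^I$ \cite[Lem.~5.1.1]{GP21}. Fixed bases of $\bbD$ and $\bfD$ span models $\bbD^I$ over $\bbB^I_K$ and $\bfD^I$ over $\bfB^I$, compatible with all the operators. Both bases are bases of the same $\Bt^I$-module $\Dt^I$. The first is fixed by $G_\Kc$. The second is fixed by $G_\Kk$ and, for compact $I$, is locally analytic for $\tau$; this is what gives $N_\nabla$ its meaning.
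\end{notation}

\begin{convention}\label{conv}
We write $\RG(G,-)$ for the complex of continuous cochains. For an increasing union of complete modules, it means the union of the cochain complexes. For $S$ profinite, the functor $\mathcal C(S,-)$ of continuous functions is exact on Fr\'echet spaces.

Call $U$ \emph{acyclic} for a closed subgroup $H\subset G$ if $H^i(H,\mathcal C(S,U))=0$ for all $i>0$ and all $S$. For a Fr\'echet space it suffices to test a point. If $H$ is normal and $U$ is acyclic for $H$, then inflation $\RG(G/H,U^H)\to\RG(G,U)$ is a quasi-isomorphism, by Hochschild--Serre.

``For $g$ near $1$'' means for all $g$ in some open subgroup.
\end{convention}

\subsection{Classical facts}\label{subsec:facts}
The first two facts express the Tate--Sen conditions for $\Bt^I$ with $I$ compact \cite[Prop.~1.1.12]{Ber08}, which go back to Colmez \cite{Col08}.

\begin{fact}[Almost purity]\label{F1}
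If $\widehat Y$ is perfectoid, then $(\Bt^I)^{G_Y}=\Bt_Y^I$. Every cocycle $f$ of $G_Y$ of degree $i>0$ with values in $\Bt^I$ is the coboundary of a cochain of norm at most $p^{1/2}\|f\|$.
\end{fact}

Since we use the bound, we recall Tate's argument for it \cite{Tat67}. For $N\subset G_Y$ open and normal, (TS1) gives an $N$-fixed element $\alpha$ of trace $1$ with $\|\alpha\|\le p^{1/2}$. Summing over representatives $h$ of $G_Y/N$, put
\[ f_1(g_1,\dots,g_{i-1})=(-1)^i\sum_hg_1\cdots g_{i-1}h(\alpha)\,f(g_1,\dots,g_{i-1},h).\]
For $N$ small, uniform continuity gives $\|f-df_1\|\le\|f\|/2$. Now iterate.

\begin{fact}[Normalized traces]\label{F2}
Let $F/K$ be finite. For $m\gg0$ there is a decomposition
\[ \Bt^I_{F_{p^\infty}}=\bbB^I_{F,m}\oplus\bbX_m\]
into closed $\Gamma_F$-stable $\bbB^I_{F,m}$-submodules. There is a constant $A$ with the following property: for $\sigma\ne1$ near $1$ in $\Gamma_F$, and $m$ large in terms of $\sigma$, the operator $\sigma-1$ has an inverse on $\bbX_m$ of norm at most $A$. The same holds for $\widehat F_{p^\infty}$ and its subfields $F(\mu_m)$ \cite{Tat67}. Finally, on each $\bbB^I_{F,m}$ the operator norm of $\sigma-1$ tends to $0$ as $\sigma\to1$ \cite[\S4.1]{Ber02}.
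\end{fact}

\begin{fact}[Gluing]\label{F3}
For $R\in\{\bbB_K,\bfB,\Bt_Y\}$ and $m\ge0$, the following sequence is exact:
\[ 0\to R^{[p^mr,\infty)}\to\prod_{j\ge m}R^{p^jI_0}\xrightarrow{(x_j)\mapsto(x_{j+1}-x_j)}\prod_{j\ge m}R^{p^jI_1}\to0 .\]
\end{fact}

This is the acyclicity of the structure sheaf on a half-open annulus. For the perfect rings, see \cite[\S\S5.2--5.3]{KL15}.

\section{Axiom: two-term complexes}\label{sec:axiom}

\subsection{Integration}
We treat both towers at once. Let $(c,\eta,G_n)$ be either $(\ell,1,G_{K(\mu_n)})$ or $(\kappa,\chi,G_{K(\pi_n)})$. In both cases
\[ c(gg')=c(g)+\eta(g)c(g'),\qquad c(G_n)=p^n\Zp\quad(n\gg0).\]

\begin{defn}
Let $U$ be a $\Qp$-Banach representation of some $G_n$. Let $U\{X\}$ be the space of power series over $U$ with positive radius of convergence. A vector $x\in U$ is \emph{$c$-analytic} if there is $x(X)\in U\{X\}$ such that
\[ g(x)=x(c(g))\qquad\text{for all }g\in G_n,\ n\gg0 .\]
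It is \emph{weakly $c$-analytic} if this holds for $g$ near $1$, a notion that makes sense for representations of any open subgroup. The \emph{orbit series} $x(X)$ is unique. Write $U^{\an}$ for the space of $c$-analytic vectors, and put $\Omega(U)=U(\eta^{-1})^{\an}$. Thus $y\in\Omega(U)$ means that $g(y)=\eta(g)y(c(g))$.
\end{defn}

A matrix over $\Bt^I\{X\}$ with invertible constant term is invertible. So if a $\Bt^I$-module has a basis of $c$-analytic vectors, then a vector is $c$-analytic exactly when its coordinates are.

\begin{construction}
Let the group act on series through their coefficients. If $g(x)=x(c(g))$ on an open subgroup, then for $g$ in that subgroup
\begin{equation}\label{eq:shift}
g(x(X))=x(c(g)+\eta(g)X),
\end{equation}
because both sides take the value $gg'(x)$ at $X=c(g')$. For $x\in U^\an$, differentiating \eqref{eq:shift} at $0$ shows that $\nabla x:=x'(0)$ lies in $\Omega(U)$, with series $x'(X)$.

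For $y\in\Omega(U)$, let $\hat y(X)\in U\{X\}$ be the primitive of $y(X)$ with $\hat y(0)=0$. By \eqref{eq:shift} for the twist, $g(y(X))=\eta(g)y(c(g)+\eta(g)X)$. Integrating gives
\[ g(\hat y(X))=\hat y(c(g)+\eta(g)X)-\hat y(c(g)).\]
At $X=c(g')$, this says that $\int y\colon g\mapsto\hat y(c(g))$ is a cocycle on $G_n$ for $n\gg0$. Moreover $\int\nabla x$ is the coboundary of $x$. So the inclusion in degree $0$ and $\int$ in degree $1$ define a map of complexes, functorial in $U$:
\begin{equation}\label{eq:int}
[U^\an\xrightarrow{\nabla}\Omega(U)]\longrightarrow\varinjlim_n\RG(G_n,U).
\end{equation}
If $c=\ell$ and $G_K$ acts on $U$, this map is equivariant for the conjugation action of $G_K$ on the right.
\end{construction}

\begin{axiom}\label{ax}
For all $n\gg0$:
\begin{enumerate}
\item[(a)] $H^i(G_n,U)=0$ for $i\ge2$;
\item[(b)] in every extension $0\to U\to U'\to\Qp\to0$ of Banach representations of $G_n$, the element $1$ has a $c$-analytic lift.
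\end{enumerate}
\end{axiom}

\begin{prop}\label{prop:int}
Under Axiom \ref{ax}, the map \eqref{eq:int} is a quasi-isomorphism.
\end{prop}
\begin{proof}
A vector is fixed by some $G_n$ exactly when it is $c$-analytic with $x'(X)=0$, that is, with $\nabla x=0$. This settles $H^0$. If $\int y$ is the coboundary of $x\in U$, then $g(x)=x+\hat y(c(g))$, so $x\in U^\an$ and $y=\nabla x$. This gives injectivity on $H^1$. By (b), any class in $H^1$ is represented by $g\mapsto g(e)-e$ for a $c$-analytic lift $e$ of $1$. This cocycle is $\int\nabla e$, and $\nabla e\in\Omega(U)$. In higher degrees both sides vanish, by (a).
\end{proof}

\subsection{The $\tau$-complex}

\begin{prop}\label{prop:tau}
Let $U$ be a complete, metrizable, linearly topologized $\Zp$-module with a continuous $G_K$-action. Suppose that $U$ is acyclic for $G_Y$ when $Y\in\{\Kc,\Kk,L\}$, and put $U_Y=U^{G_Y}$. Then
\[ \RG(\Gamma_K,U_\Kc)\simeq\RG(\hat G,U_L)\simeq\RG(G_K,U).\]
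For $p>2$, these are also functorially quasi-isomorphic to $[U_\Kk\xrightarrow{\tau-1}U_L^{\delta=\gamma}]$.
\end{prop}
\begin{proof}
The first assertion is inflation. Let $p>2$. Then $\Gamma_K$ is $\Zp$ times a finite group of order prime to $p$, so the cohomology vanishes in degrees $\ge2$.

Let $Z$ be the group of $1$-cocycles $\hat G\to U_L$ that vanish on $\Gal(L/\Kk)$. The group $H^1(\Gal(L/\Kk),U_L)$ injects into $H^1(G_\Kk,U)=0$, so each class in $H^1(\hat G,U_L)$ has a representative in $Z$. The coboundary of $x$ lies in $Z$ exactly when $x\in U_\Kk$. Hence the inclusion $[U_\Kk\to Z]\subset\RG(\hat G,U_L)$ is a quasi-isomorphism.

Finally, $\hat G=\tau^{\Zp}\rtimes\Gal(L/\Kk)$. A cocycle $f$ on $\tau^{\Zp}$ is determined by the arbitrary value $x=f(\tau)$. It extends to an element of $Z$, necessarily by $f(\tau^ah)=f(\tau^a)$, if and only if it is invariant under conjugation by $\gamma$. This means $f(\gamma\tau\gamma^{-1})=\gamma f(\tau)$, that is, $\delta x=\gamma x$. So $Z=U_L^{\delta=\gamma}$.
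\end{proof}

\section{Verification: the cyclotomic tower}\label{sec:cyc}

In this section and the next, $I$ is $I_0$ or $I_1$. The following is the usual Tate--Sen argument.

\begin{prop}\label{prop:cyc}
Let $F/K$ be finite, and put $N_m=\bbB^I_{F,m}\otimes_{\bbB^I_K}\bbD^I$.
\begin{enumerate}
\item For $m\gg0$, the map $\RG(\Gamma_F,N_m)\to\RG(G_F,\Dt^I)$ is a quasi-isomorphism. In particular $H^i(G_F,\Dt^I)=0$ for $i\ge2$.
\item In any extension of $\Qp$ by $\Dt^I$ as representations of $G_F$, the element $1$ has a weakly $\ell$-analytic lift fixed by $G_{F_{p^\infty}}$.
\item The $\ell$-analytic vectors of $\Dt^I$ are $\bbD^I_\infty$. The weakly $\ell$-analytic vectors of $C$ lie in $\overline K$.
\end{enumerate}
In particular, $\Dt^I$ satisfies Axiom \ref{ax} for $c=\ell$.
\end{prop}
\begin{proof}
(1) By Fact \ref{F1}, $\RG(G_F,\Dt^I)$ is the $\Gamma_F$-cohomology of $N_m\oplus(\bbX_m\otimes\bbD^I)$. Choose $\sigma\ne1$ near $1$ whose matrix on $\bbD^I$ satisfies $\|\Mat(\sigma)-1\|<1/A$. On the coordinates of the second summand, $\sigma-1$ acts by
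\[ x\mapsto(\sigma x-x)+(\Mat(\sigma)-1)\sigma x .\]
For $m\gg0$ this is invertible, by Fact \ref{F2} and a geometric series. But $\sigma$ is central, so it acts trivially on cohomology. Hence the second summand has no cohomology. The vanishing follows because $\Gamma_F$ is $\Zp$ times a finite group.

(2) By (1), there is a lift $e$ whose cocycle factors through $\Gamma_F$ and takes values in some $N_m$. On $N_m\oplus\Qp e$, the operator norm of $\sigma-1$ tends to $0$ as $\sigma\to1$. So near $1$, the map $\sigma\mapsto\log\sigma$ is a continuous homomorphism to bounded operators, and $\sigma=\exp(\ell(\sigma)\nabla_\gamma)$ with $\nabla_\gamma$ bounded. Every vector of $N_m\oplus\Qp e$ is therefore weakly $\ell$-analytic.

(3) The argument just given, for $F=K$, shows that $\bbD^I_\infty$ consists of $\ell$-analytic vectors. For the converse it suffices to consider coordinates. Let $x\in\Bt^I_\Kc$ have an orbit series that converges on $|X|\le p^{-n}$. On such series, the operator $f(X)\mapsto f(X+\ell(\sigma))-f(X)$ has norm at most $q=p^n|\ell(\sigma)|$. Hence $\|(\sigma-1)^jx\|=O(q^j)$. Choose $\sigma\ne1$ near $1$ with $Aq<1$, and then $m$ large. The component $x_1$ of $x$ in $\bbX_m$ satisfies
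\[ \|x_1\|\le A^j\|(\sigma-1)^jx_1\|=O((Aq)^j),\]
so $x_1=0$. A weakly $\ell$-analytic vector of $C$ lies in some $\widehat F_{p^\infty}$, and the same estimate puts it in some $F(\mu_m)$.
\end{proof}

\section{Verification: the Kummer tower}\label{sec:kum}

Now let $c=\kappa$ and $G_n=G_{K(\pi_n)}$, and put $H=G_\Kk$. The derivation $\partial=u\,d/du$ is bounded on $\bfB^I_m$. For $f\in\bfB^I_m$ and $\kappa(g)$ small, we have
\[ g(f)=\sum_{j\ge0}\frac{(\kappa(g)t)^j}{j!}\partial^jf ,\]
as one checks on monomials. So the elements of $\bfB^I_\infty$ are $\kappa$-analytic. Taking $f=\lambda$ gives
\[ \frac{\chi(g)\ft}{g(\ft)}=\frac{g(\lambda)}{\lambda}=1+p\ft\sum_{j\ge1}\frac{\kappa(g)^jt^{j-1}}{j!}\partial^j\lambda .\]
Thus there is a unit $\ft(X)\in\Bt^I\{X\}$ with
\begin{equation}\label{eq:t}
g(\ft)=\chi(g)\,\ft(\kappa(g))\qquad(g\in G_n,\ n\gg0).
\end{equation}

\subsection{Changing the variable}
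The next lemma is the heart of the paper. Its essential feature is that $z$ can be made small.

\begin{lemma}\label{lem:key}
For every $\epsilon>0$ there are $z\in\Bt^I$ with $\|z\|<\epsilon$, and $Z(X)\in\Bt^I\{X\}$, such that
\[ g(z)=\ell(g)+Z(\kappa(g))\qquad\text{for $g\in G_K$ near $1$.}\]
\end{lemma}
\begin{proof}
Choose $m\ge3$ with $\rho:=p^{1/2-m}<\epsilon$. It suffices to find a weakly $\kappa$-analytic unit $b$ with $\|\ft/b-1\|\le\rho$. Indeed, by \eqref{eq:t} we can then take
\[ z=\log(\ft/b),\qquad Z(X)=\log(\ft(X)/b(X)).\]

\textbf{Step 1.} (A simple root near $\ft$.) Let $H_m=G_{\Kk(\mu_m)}$. On this group $|\ell|\le p^{-m}$. So Fact \ref{F1} gives $w\in\Bt^I$ with $\|w\|\le\rho$ and $h(w)=w+\ell(h)$ for $h\in H_m$. Since $h(\ft)=\chi(h)\ft$ for $h\in H$, the unit $a=\ft\exp(-w)$ is fixed by $H_m$.

For $h\in H\setminus H_m$, the quotient $h(a)/a=\chi(h)\exp(w-hw)$ is within $\rho$ of $\chi(h)$, whereas $|\chi(h)-1|\ge p^{1-m}>\rho$. Hence $h(a)-a$ is a unit. The polynomial
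\[ P(T)=\prod_{h\in H/H_m}(T-h(a))\in\Bt^I_\Kk[T]\]
therefore has $P(a)=0$ and $P'(a)$ invertible.

\textbf{Step 2.} (Perturbing the polynomial.) Fix a small $\rho'>0$. Every monic $Q$ of the same degree and close enough to $P$ has exactly one root within $\rho'$ of $a$, namely the fixed point of the contraction $T\mapsto T-Q(T)/P'(a)$. The same holds, with the same bounds, over each Tate algebra $\Bt^I\langle X/p^n\rangle$.

By density, choose such a $Q$ with coefficients in $\bfB^I_\infty$, and let $b$ be its root. If $\rho'$ is small enough, $b$ is a unit and $\|\ft/b-1\|\le\rho$. Now replace the coefficients of $Q$ by their orbit series. For $n\gg0$, the resulting polynomial over $\Bt^I\langle X/p^n\rangle$ is still close to $P$, so it has a root $b(X)$ within $\rho'$ of $a$. For $g$ near $1$, both $g(b)$ and $b(\kappa(g))$ are roots of $g(Q)$ within $\rho'$ of $a$. Hence they are equal.
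\end{proof}

\begin{prop}\label{prop:lift}
The module $\Dt^I$ satisfies Axiom \ref{ax} for $c=\kappa$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:cyc} with $F=K(\pi_n)$. It gives (a). In the situation of (b), it gives a weakly $\ell$-analytic lift $e$ of $1$. Its orbit series $e(X)=e+\sum_{j\ge1}e_jX^j$ has $e_j\in\Dt^I$ and converges on some disc $|X|\le\epsilon$. Take $z$ as in Lemma \ref{lem:key}, and put
\[ \tilde e=e(-z)=e+\sum_{j\ge1}(-z)^je_j .\]
This is again a lift of $1$. For $g$ near $1$, equation \eqref{eq:shift} gives
\[ g(\tilde e)=e\big(\ell(g)-g(z)\big)=e\big(-Z(\kappa(g))\big).\]
Since $\|Z(0)\|=\|z\|<\epsilon$, the series $e(-Z(X))$ has positive radius of convergence. So the orbit of $\tilde e$ is a convergent series in $\kappa$ on some open normal subgroup $N\subset G_n$.

For $h\in H$ we have $\kappa(h^{-1}gh)=\chi(h)^{-1}\kappa(g)$, so the orbit of $h(\tilde e)$ on $N$ is also such a series. Let $\bar e$ be the average of the $h(\tilde e)$ over the finite group $H/(H\cap N)$. It lifts $1$, is fixed by $H$, and satisfies $g(\bar e)=\bar e(\kappa(g))$ on $N$ for some convergent series $\bar e(X)$. As $\kappa(gh)=\kappa(g)$, this identity extends to $NH$. This open subgroup contains $H=\bigcap_mG_m$, hence contains $G_m$ for $m\gg0$.
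\end{proof}

\subsection{Analytic vectors}
The next result is \cite[Thm.~3.4.4]{GP21}. As there, we start from the residue field at one point. The period used in Step 1 comes from \cite[\S4]{BC16}.

\begin{prop}\label{prop:vectors}
For $c=\kappa$ we have $(\Dt^I)^\an=\bfD^I_\infty$ and $\Omega(\Dt^I)=\ft\bfD^I_\infty$.
\end{prop}
\begin{proof}
The second equality follows from the first and \eqref{eq:t}. The basis of $\bfD^I$ is $\kappa$-analytic by Notation \ref{not:models}, since $\kappa(\tau^ah)=a\kappa(\tau)$ for $h\in H$. It remains to show that $(\Bt^I)^\an\subset\bfB^I_\infty$. Say that a vector has \emph{level $n$} if its orbit on $G_n$ is a series in $\kappa$ converging on $|X|\le p^{-n}$.

\textbf{Step 1.} (A vector $x\in C$ of level $n$ lies in $K(\pi_n)$.) As $H^1(G_K,C(1))=0$ \cite{Tat67}, there is $\alpha\in C$ with $\kappa(g)=\chi(g)g(\alpha)-\alpha$. Choose $s\in\overline K^\times$ with $|s-\alpha|\le p^{-n}$, and let $w=x(s-\alpha)$ be the value of the orbit series at $s-\alpha$. For $g$ near $1$, equation \eqref{eq:shift} gives
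\[ g(w)=x(\chi(g)s-\alpha).\]
So $w$ is weakly $\ell$-analytic, and hence algebraic by Proposition \ref{prop:cyc}(3). The series $x(X)$ therefore takes the value $w$ at infinitely many points of its closed disc. It is thus constant, and $x\in C^{G_n}=K(\pi_n)$.

\textbf{Step 2.} (Lifting.) Since $pr\in I$, the map $\vartheta=\theta\circ\varphi^{-\nu}\colon\Bt^I\to C$ is defined. Its kernel is generated by $\xi=\varphi^\nu(E(u))$. The ring $\Bt^I$ is a principal ideal domain, and the ideals $(\xi^j)$ are closed with zero intersection (\cite[\S2]{Ber02}, \cite[\S2.5]{FF18}). As $[\varepsilon]^{p^\nu}\equiv1\bmod\xi$, a first-order expansion gives
\[ \vartheta(g(\xi)/\xi)=1+\beta\kappa(g)\qquad\text{for some }\beta\in C.\]

Let $x\in\Bt^I$ have level $n$, where $n\ge\nu$ and $|p^n\beta|<1$. Put $v=u^{p^{\nu-n}}$. Then $\xi\in K_0[v]$ and $\vartheta(K_0[v])=K(\pi_n)$. For $g\in G_n$ we have $g(v)=([\varepsilon]^{p^\nu})^{\kappa(g)/p^n}v$, which is a polynomial in $\kappa(g)$ modulo any power of $\xi$.

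We show by induction on $j\ge 0$ that $x\in K_0[v]+\xi^j\Bt^I$. Suppose that $x=f(v)+\xi^jy$. Then $\xi^jy$ has level $n$ in $(\xi^j)/(\xi^{j+1})\simeq C$. Its orbit there is $(1+\beta\kappa(g))^jg(\vartheta y)$, so $\vartheta(y)$ has level $n$. By Step 1, $y\in K_0[v]+\xi\Bt^I$, which completes the induction.

Let $R\colon\Bt^I_\Kk\to\bfB^I_{n-\nu}$ be the projection given by the monomial basis of Notation \ref{not:rings}. It is $K_0[v]$-linear. In any expression $x=f(v)+\xi^jy$, the element $y$ is fixed by $H$. Thus $x-Rx=\xi^j(y-Ry)$ is divisible by every power of $\xi$, and $x=Rx\in\bfB^I_{n-\nu}$.
\end{proof}

\section{$\varphi$-cohomologies}\label{sec:phi}

Let $M$ be one of $\bbD$, $\bfD$, $\ft\bfD$, $\Dt_Y$ or $t^{-j}\Dt$. Here $\ft\bfD$ is a $\varphi$-module over the Robba ring, because $\varphi(\ft)=\frac{pE(u)}{E(0)}\ft$. Put
\[ \Phi(M)=[M^{I_0}_\infty\xrightarrow{\varphi-1}M^{I_1}_\infty].\]
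For the modules with a tilde, the subscript $\infty$ changes nothing.

\begin{lemma}\label{lem:phi}
There is a chain of quasi-isomorphisms $C_\varphi(M)\simeq\Phi(M)$, compatible with the group actions, the inclusions and the differential operators. It remains a chain of quasi-isomorphisms after taking continuous group cochains.
\end{lemma}
\begin{proof}
Put $M_\infty=\bigcup_m\varphi^{-m}M$ and $\Psi_s=[M_\infty^{[s,\infty)}\xrightarrow{\varphi-1}M_\infty^{[ps,\infty)}]$. As $\varphi$ is locally nilpotent on $M_\infty/M$, we have $C_\varphi(M)\simeq C_\varphi(M_\infty)=\bigcup_j\Psi_{p^jr}$. The identity of $M_\infty^{[ps,\infty)}$ is a homotopy between the inclusion $\Psi_s\to\Psi_{ps}$ and the isomorphism $\varphi\colon\Psi_s\to\Psi_{ps}$. Hence $C_\varphi(M)\simeq\Psi_r$.

Now consider the commutative square
\[\begin{CD}
\prod_{j\ge0}M_m^{p^jI_0}@>>>\prod_{j\ge0}M_m^{p^jI_1}\\
@VVV @VVV\\
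\prod_{j\ge1}M_m^{p^jI_0}@>>>\prod_{j\ge1}M_m^{p^jI_1}
\end{CD}\]
with horizontal maps $(x_j)\mapsto(x_{j+1}-x_j)$ and vertical maps $(x_j)\mapsto(\varphi x_{j-1}-x_j)$. The horizontal maps are surjective by Fact \ref{F3}, and their kernels form the complex $[M_m^{[r,\infty)}\to M_m^{[pr,\infty)}]$. The vertical maps are surjective by recursion. Their kernels consist of the sequences $(\varphi^jx)_j$, and form the complex $[M_m^{I_0}\to M_m^{I_1}]$. Both kernel complexes have differential $\varphi-1$, and both map quasi-isomorphically to the total complex. The colimit over $m$ gives $\Psi_r\simeq\Phi(M)$.

The proof is unchanged if $\mathcal C(S,-)$ is applied to each Fr\'echet space in it, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:pair}
For $G\subset G_K$ open, $\RG(G,\Phi(\Dt))\simeq\RG(G,W)$, compatibly with restriction and conjugation.
\end{lemma}
\begin{proof}
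By definition \cite[\S2.2]{Ber08}, $W_e$ is the union of the Banach spaces $W_{e,j}=\ker(\varphi-1\mid t^{-j}\Dt)$. The module $W_\dR^+$ is the completion of $\Dt^{[r,\infty)}$ at any zero of $t$, the different choices being identified by $\varphi$. Put $\Phi_j=\Phi(t^{-j}\Dt)$ and $Q_j=t^{-j}W^+_\dR/W^+_\dR$.

On $I_0$ the function $t$ has two zeros, both simple, one at each endpoint. So $\Phi_j/\Phi_0$ is the complex $Q_j\oplus Q_j\to Q_j$, $(x,y)\mapsto x-y$. Its differential is surjective with kernel $Q_j$.

The differential of $\Phi_j$ has kernel $W_{e,j}$ by Lemma \ref{lem:phi}. It identifies with $p^{-j}\varphi-1\colon\Dt^{I_0}\to\Dt^{I_1}$, and for any $\varphi$-module this map is surjective when $j\gg0$ \cite[Prop.~6.2.2]{KL15}. We obtain quasi-isomorphisms of complexes of Banach representations
\[ \Phi_0\longrightarrow\Tot[\Phi_j\to\Phi_j/\Phi_0]\longleftarrow[W_{e,j}\to Q_j].\]
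Take cochains and pass to the colimit over $j$.
\end{proof}

\section{Cohomology comparisons}\label{sec:final}

\subsection{The rigid-overconvergent case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1.} (Group cohomology.) Let $Y\in\{\Kc,\Kk,L\}$, and take $G_Y$-cohomology of the sequence in Fact \ref{F3} for $\Bt$. The two products are acyclic by Fact \ref{F1}. The map between their invariants is surjective by Fact \ref{F3} for $\Bt_Y$. Hence $\Bt^{[p^mr,\infty)}$ is acyclic for $G_Y$. So is $\Dt^{[p^mr,\infty)}$, which has a $G_Y$-fixed basis.

Apply Proposition \ref{prop:tau}, pass to the union over $m$, and take the fiber of $\varphi-1$. This gives
\[ C_{\varphi,\Gamma_K}(\Dt_\Kc)\simeq C_{\varphi,\hat G}(\Dt_L)\simeq C_{\varphi,G_K}(\Dt),\]
and for $p>2$ it identifies these with $C_{\varphi,\tau}(\Dt_\Kk,\Dt_L)$. By Lemmas \ref{lem:phi} and \ref{lem:pair}, they compute $\RG(G_K,W)$.

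Lemma \ref{lem:phi} also identifies the map $C_{\varphi,\Gamma_K}(\bbD)\to C_{\varphi,G_K}(\Dt)$ with
\[ \RG(\Gamma_K,\Phi(\bbD))\to\RG(G_K,\Phi(\Dt)).\]
This is a quasi-isomorphism by Proposition \ref{prop:cyc}(1) for $F=K$. Parts (1) and (2) follow.

\textbf{Step 2.} (Lie algebra cohomology.) For $c=\kappa$, the operator $\nabla$ of \S\ref{sec:axiom} is $\nabla_\tau/\kappa(\tau)=p\ft N_\nabla$. Multiplying the target of $N_\nabla$ by $p\ft$, we obtain
\begin{align*}
C_{\varphi,N_\nabla}(\bfD)&\simeq\Tot[C_\varphi(\bfD)\xrightarrow{\nabla}C_\varphi(\ft\bfD)]\\
&\simeq\Tot[\Phi(\bfD)\xrightarrow{\nabla}\Phi(\ft\bfD)]&&\text{by Lemma \ref{lem:phi}}\\
&\simeq\varinjlim_n\RG(G_{K(\pi_n)},\Phi(\Dt))&&\text{by Propositions \ref{prop:int}, \ref{prop:lift} and \ref{prop:vectors}}\\
&\simeq\varinjlim_n\RG(G_{K(\pi_n)},W)&&\text{by Lemma \ref{lem:pair}.}
\end{align*}
The third line uses the functoriality of \eqref{eq:int} for $\varphi-1\colon\Dt^{I_0}\to\Dt^{I_1}$. For $c=\ell$, the same chain applies to $\nabla_\gamma\colon\bbD\to\bbD$, with Propositions \ref{prop:int} and \ref{prop:cyc} in the third line. In that case the chain is $G_K$-equivariant.

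\textbf{Step 3.} (Invariants.) The coefficients are $\Qp$-vector spaces. So for open subgroups $G'\subset G$, corestriction shows that $H^i(G,W)\to H^i(G',W)$ is injective, and that its image is the space of $G/G'$-invariants when $G'$ is normal. This gives the remaining assertions of (3).
\end{proof}

\begin{remark}\label{rem:tau}
Every class in $H^i_{\varphi,N_\nabla}(\bfD)$ is fixed by $\Gal(L/\Kk)$. Outside the exceptional case, this group and $\tau$ generate $\hat G$ topologically, so invariance under $\hat G$ is the condition $\tau=1$. In the exceptional case they generate $\Gal(L/K(\pi_1))$. The literal condition $\tau=1$ then cuts out $H^i(G_{K(\pi_1)},W)$, which is why Theorem \ref{thm:main} is stated with $\hat G$.
\end{remark}

\subsection{The \'etale and overconvergent cases}
For completeness we deduce \cite[Thm.~10.6]{GZ}, following the reduction made there. Let $T$ be a finite free $\Zp$-representation of $G_K$. Write $\bbD(T)$, $\bfD(T)$ and $\Dt_Y(T)=(T\otimes\At)^{G_Y}$ for its \'etale modules, where $\At=W(C^\flat)$. A dagger denotes the integral overconvergent version \cite{CC98}.

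\begin{cor}\label{cor:etale}
For $*\in\{\emptyset,\dagger\}$, the complexes
\[ C_{\varphi,\Gamma_K}(\bbD^*(T)),\qquad C_{\varphi,\Gamma_K}(\Dt^*_\Kc(T)),\qquad C_{\varphi,\hat G}(\Dt^*_L(T))\]
compute $\RG(G_K,T)$. For $p>2$, so do $C_{\varphi,\tau}(\Dt^*_\Kk(T),\Dt^*_L(T))$ and $C_{\varphi,\tau}(\bfD(T),\Dt_L(T))$.
\end{cor}
\begin{proof}
For $\bbD(T)$ this is Herr's theorem \cite{Her98}. The inclusions
\[ \bbD(T)\subset\Dt_\Kc(T)\supset\Dt^\dagger_\Kc(T),\qquad\bfD(T)\subset\Dt_\Kk(T)\]
induce quasi-isomorphisms on $C_\varphi$. Indeed, each $C_\varphi$ computes the cohomology of $T$ over the corresponding tower (\cite{Fon90}, \cite[Thm.~8.6.2]{KL15}). Write $\Gamma_K=\Delta\times\sigma^{\Zp}$ with $\Delta$ finite. Then $\RG(\Gamma_K,-)$ is the $\Delta$-cohomology of the fiber of $\sigma-1$, so it preserves equivariant quasi-isomorphisms.

The rings $\At$ and $\At^\dagger$ are acyclic for each $G_Y$. This follows from the argument after Fact \ref{F1}, using d\'evissage from $C^\flat$ for the first and \cite[Lem.~10.1]{Col08} for the second. So Proposition \ref{prop:tau} applies to $T\otimes\At$ and, after a colimit, to $T\otimes\At^\dagger$, since these have $G_Y$-fixed bases. This accounts for every complex except that of $\bbD^\dagger(T)$.

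Let $\bbD$ be the module over the Robba ring attached to $T[1/p]$. For an \'etale $\varphi$-module, base change from the bounded Robba ring to the Robba ring preserves $\varphi$-cohomology \cite[Prop.~1.5.4]{Ked08}. This applies to $\bbD^\dagger(T)[1/p]\subset\bbD$ and to $\Dt^\dagger_\Kc(T)[1/p]\subset\Dt_\Kc$. With Theorem \ref{thm:main}(1) and the first paragraph, it follows that $\bbD^\dagger(T)[1/p]\subset\bbD(T)[1/p]$ induces a quasi-isomorphism on $C_{\varphi,\Gamma_K}$. Finally, $\bbD^\dagger(T)$ and $\bbD(T)$ agree modulo $p$, so their quotient is unchanged by inverting $p$. The integral inclusion therefore induces a quasi-isomorphism too.
\end{proof}

\end{document}
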